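# Optimal critical point estimates for $C^0$-perturbations of a Morse–Bott function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Hein bound the number of critical points of a $C^0$-perturbation of a Morse–Bott function by the cuplength of the critical manifold. We replace the cuplength by two invariants $q\le\ell$ and prove that both bounds are attained after adding a quadratic form. The number $q$ is the best constant in the Albers–Hein setting, and $\ell$ is the best constant for the total count of critical points arising from the critical manifold. For functions quadratic at infinity, $q$ is the Q-category bound of Moyaux and Vandembroucq, while $\ell$ is the exact minimum. We construct closed manifolds on which $\ell-q$ is arbitrarily large.

## 1. Introduction

Let $M$ be a connected finite-dimensional Riemannian manifold without boundary. Let $F:M\to\mathbb R$ be smooth and Morse–Bott along a closed connected submanifold $Z$, with $F|_Z=0$ and negative normal bundle $E^-$. Assume
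$$\mathfrak S=\inf\{|F(x)|:x\in\operatorname{Crit}F\setminus Z\}\in(0,\infty].$$
For a smooth function $h$ with $h-F$ bounded, put
$$\alpha=\inf(h-F),\qquad \delta=\sup(h-F)-\inf(h-F).$$
We use two compactness conditions, recalled in §3: the Albers–Hein condition (A) and the Palais–Smale condition (PS). Both hold if $M$ is closed. Category is normalized by $\operatorname{cat}(\mathrm{point})=0$.

### Known results

Theorem 1.1 of Albers–Hein [AH] states that if $\delta<\mathfrak S$ and (A) holds, then $h$ has at least $\operatorname{cuplength}_{\mathbb F_2}(Z)+1$ critical points with values in $[-\delta,\delta]$. This window presupposes $\alpha\le0\le\alpha+\delta$, and it then contains $[\alpha,\alpha+\delta]$.

Related cuplength bounds hold in isolating neighbourhoods [RSW] and for $C^1$-perturbations in Hilbert space [OU]. For Lagrangian intersections, Hirschi–Porcelli [HP] obtain cuplengths in generalized cohomology theories. Further Floer-homotopical bounds appear in [B, BB].

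The strongest results concern the model case where $F$ is a fibrewise nondegenerate quadratic form on a vector bundle over $Z$, and $h=F$ outside a compact set. Let $\widetilde{\operatorname{Crit}}(Z)$ be the least number of critical points of such an $h$, over all bundles and forms. Improving on Rudyak [Ru], Moyaux and Vandembroucq [MV] proved
$$\widetilde{\operatorname{Crit}}(Z)\ge \operatorname{Qcat}(Z)+1,$$
where $\operatorname{Qcat}$ is the fibrewise stable category of [SST]. This dominates all generalized cuplengths, and it is the best general lower bound I know of. In the other direction, Cornea's work [Co] gives $\widetilde{\operatorname{Crit}}(Z)\le\operatorname{cat}(Z)+2$ for 2-connected $Z$.

### A necessary correction

A general bound must depend on how $Z$ sits in $M$, because the theorem of [AH] is false as stated.

**Example 1.1.** On $\mathbb R^3$, with $p=(x,y,z)$, let $h_0=z(x^2+y^2-z^2)$ and $F=h_0-z$. The critical set of $F$ is the Morse–Bott circle $\{z=0,\ x^2+y^2=1\}$, so $\mathfrak S=\infty$.

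Let $\chi$ vanish for $|p|\le1$ and equal $1$ for $|p|\ge2$, and put $h=h_0-z\chi(p/R)$. We have $|\nabla h_0|\ge c|p|^2$ with $c>0$, while $\nabla(z\chi(p/R))$ is bounded independently of $R$. So for large $R$ the origin is the only critical point of $h$. The function $h-F$ has compact support, and (A) holds by Remark 3.1. The cuplength bound would require two critical points.

The argument of [AH] needs the cohomology classes to extend from $Z$ to $M$. They do extend in the Floer-theoretic applications of [AH], where evaluation retracts $M$ onto $Z$.

### New results

Let $\mathrm{Sp}_B$ be the stable $\infty$-category of spectra parametrized over a connected space $B$, and let $i:*\to B$ be a point. Call the objects $i_!P$, with $P$ a spectrum, *induced*. For $X\in\mathrm{Sp}_B$ define:

* The **length** $\ell(X)$ is the least $n$ for which there is a sequence $0=X_0\to\dots\to X_n=X$ whose cofibres ("layers") are induced from finite spectra.
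* The **level** $q(X)$ is the least $n$ for which $X$ is a retract of an object with $n$ induced layers, not necessarily finite.

Let $X(F,Z)\in\mathrm{Sp}_M$ be the pushforward along $Z\subset M$ of the sphere bundle $\mathbb S^{E^-}$. It is a parametrized Conley index of $Z$. Write $q$ and $\ell$ for its level and length, and $q(Z)$ and $\ell(Z)$ for those of the sphere $\mathbb S_Z\in\mathrm{Sp}_Z$.

By §2, $q-1$ is at least the cuplength of the image of $H^*(M;\mathbb F_2)\to H^*(Z;\mathbb F_2)$. If $Z$ is a homotopy retract of $M$, then
$$q=q(Z)=\operatorname{Qcat}(Z)+1,\qquad \ell=\ell(Z).$$

**Theorem A (lower bounds).**

(a) If (A) holds and $\delta<\mathfrak S$, then $h$ has at least $q$ critical points with values in $[\alpha,\alpha+\delta]$.

(b) If (PS) holds and $\ell\delta<\sigma\le\mathfrak S$, then $h$ has at least $\ell$ critical points with values in $(\alpha-\sigma,\alpha+\sigma)$.

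When $\mathfrak S=\infty$, part (b) has no smallness assumption.

The *stabilization* $\tilde F=F-|u|^2+|w|^2$ on $M\times\mathbb R^a\times\mathbb R^b$ has the same $\mathfrak S$, $q$ and $\ell$ as $F$.

**Theorem B (both bounds are optimal).** Let $M$ be closed, let $a$ be sufficiently large, and let $b$ be sufficiently large in terms of $a$. For every small $\varepsilon>0$ there are perturbations $h$ of $\tilde F$, satisfying (A) and (PS) and with $\delta\le4\varepsilon$, of the following two kinds.

(a) One has $\alpha=0$ and exactly $q$ critical points with values in $[-\delta,\delta]$.

(b) If $\ell\ge2$, another equals $\tilde F$ outside a compact subset of $\{|\tilde F|<\varepsilon\}$ and has exactly $\ell$ critical points in $\{|\tilde F|<\varepsilon\}$.

**Corollary C.** For every closed connected manifold $Z$ of positive dimension,
$$\widetilde{\operatorname{Crit}}(Z)=\ell(Z).$$
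In particular $\widetilde{\operatorname{Crit}}(Z)$ is a homotopy invariant and is at most $\operatorname{cat}(Z)+1$. Every Hamiltonian deformation of the zero section of $T^*Z$ meets the zero section in at least $\ell(Z)$ points.

**Theorem D (the gain is unbounded).** For every $j\ge1$ there is a closed 3-connected manifold $Z$ with
$$\operatorname{Qcat}(Z)+1\le2j+7,\qquad \ell(Z)\ge3j+2.$$

On these manifolds, Theorem A(b) and Corollary C exceed the bound of [MV], and hence every generalized cuplength bound, by a factor that is asymptotically at least $3/2$. In particular the inequality $\widetilde{\operatorname{Crit}}\le\operatorname{Qcat}+2$, which I recall being conjectured in [CLOT, Ch. 7], is false.

Optimality is claimed only after stabilization. No Floer-theoretic statement is claimed beyond the cotangent bundle case.

**Sources of the methods.** Levels and the ghost argument in Lemma 2.1 come from [ABIM, Chr]; see [HHL] for related uses of generation time. The proof of Theorem A(a) uses the stretching argument of [Ho, AH]. Turning a cone into one critical point follows ideas of Takens [Ta] and Cornea [Co]. The stable lifting obstruction in §4 is that of [KW].

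## 2. Properties of the invariants

We use the adjunction $f_!\dashv f^*$, base change and the projection formula for parametrized spectra [ABG]. For $f:A\to B$ put $\langle A\rangle=f_!\mathbb S_A$. Its fibre is $\Sigma^\infty_+$ of the homotopy fibre of $f$. For $A'\subset A$ let $\langle A,A'\rangle$ be the cofibre of $\langle A'\rangle\to\langle A\rangle$.

This construction is homotopy invariant and satisfies excision. If $f$ is null-homotopic, then $\langle A,A'\rangle$ is induced. In this notation $X(F,Z)=\langle D(E^-),S(E^-)\rangle$.

Let $\nu:\mathbb S_B\to J$ be the cofibre of $i_!\mathbb S\to\mathbb S_B$. For every $Y$, the projection formula gives a cofibre sequence
$$i_!i^*Y\longrightarrow Y\longrightarrow Y\wedge J.\tag{1}$$

**Lemma 2.1.**

1. We have $q(X)\le\ell(X)$. Neither invariant increases under $f_!$, or under smashing with the sphere bundle of a virtual vector bundle.
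2. We have $q(X)\le n$ if and only if $X\wedge\nu^{\wedge n}$ is null.
3. If $A'\subset A$ is open and $A$ is covered by $n$ open sets that are null-homotopic in $B$, then $q\langle A,A'\rangle\le n$. Also $\ell(Z)\le\operatorname{cat}(Z)+1$.
4. Let $R$ be a ring spectrum. If a product of $k$ classes in $\tilde R^*(B)$ acts nontrivially on $R^*(X)$, then $q(X)>k$.

*Proof.* Both operations in part 1 are exact and preserve induced objects, and they preserve finiteness of the inducing spectrum.

For part 2, a map from an induced object to $Y$ factors through $i_!i^*Y$, so it vanishes in $Y\wedge J$. By induction, a map to $Y$ from an object with $n$ induced layers vanishes in $Y\wedge J^{\wedge n}$. This gives one implication. Conversely, if $X\wedge\nu^{\wedge n}$ is null, then $X$ is a retract of its fibre, which has $n$ induced layers by (1).

For part 3, add the open sets to $A'$ one at a time. The layers are induced by excision. For $\ell(Z)$, do the same with a categorical cover by subcomplexes of a fine triangulation.

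For part 4, each reduced class factors through $\nu$, so part 2 applies. ∎

Part 4 and the Thom isomorphism give the cuplength comparison stated in §1. Part 4 also gives $\ell(Z)\ge2$ when $\dim Z>0$.

If $\rho:M\to Z$ is a homotopy retraction, then $\rho_!X(F,Z)=\mathbb S^{E^-}$. So part 1 gives $q=q(Z)$ and $\ell=\ell(Z)$.

The Ganea fibration $G_{n-1}\to Z$ is the $n$-fold fibrewise join of the path fibration. Hence the fibre of $\nu^{\wedge n}$ is $\langle G_{n-1}\rangle\to\mathbb S_Z$. By part 2, $q(Z)\le n$ means that $G_{n-1}\to Z$ has a fibrewise stable section. This is the definition of $\operatorname{Qcat}(Z)\le n-1$.

## 3. Proof of Theorem A

### The compactness conditions

Condition **(PS)** says that the metric is complete and that $F$ and $h$ satisfy the Palais–Smale condition.

To state (A), fix as in [AH] a smooth family $\beta_r:\mathbb R\to[0,1]$, $r\ge0$, with $\beta_0=0$ and with each $s$-derivative bounded uniformly in $r$. Let $L_r$ be a fixed positive multiple of $r$. The function $\beta_r$ vanishes outside $[-1,L_r+1]$, increases on $[-1,0]$, is constant on $[0,L_r]$, and decreases on $[L_r,L_r+1]$. The constant is $1$ for $r\ge1$. Consider
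$$\gamma'(s)=-\nabla G_{r,s}(\gamma(s)),\qquad G_{r,s}=F+\beta_r(s)(h-F).\tag{2}$$
Condition **(A)** says that every sequence of time shifts of solutions with finite energy $\int|\gamma'|^2$, for arbitrary values of $r$, has a $C^\infty_{\rm loc}$-convergent subsequence. In particular, all these solutions lie in one compact set.

**Remark 3.1.** Suppose the metric is complete and $|\nabla(F+t(h-F))|\ge1$ outside a compact set $K$, for all $t\in[0,1]$. Then (PS) holds, and so does (A). Indeed, a finite-energy solution visits $K$ at arbitrarily early and late times, so its energy is at most $\operatorname{osc}_KF+\delta$. Its length outside $K$ is at most its energy. Now apply Arzelà–Ascoli.

In both parts of the proof we normalize $\alpha=0$, so that $F\le h\le F+\delta$. Write $X=X(F,Z)$.

### Part (a)

**Compactness.** Call a solution of (2) *connecting* if it converges to points of $Z$ at both ends. It has finite energy, and
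$$\tfrac{d}{ds}G_{r,s}(\gamma(s))=-|\gamma'|^2+\beta_r'(s)(h-F)(\gamma(s)).$$
The last term is nonpositive outside $[-1,0]$. On $[-1,0]$ it is nonnegative with integral at most $\delta$. Since $G_{r,s}(\gamma(s))\to0$ at both ends, we get
$$\int|\gamma'|^2\le\delta,\qquad |G_{r,s}(\gamma(s))|\le\delta,\qquad G_{r,s}(\gamma(s))\ge0\ \text{ for }s\ge0.\tag{3}$$

Let $W^u$ and $W^s$ be the unstable and stable manifolds of $Z$ for $-\nabla F$. They are embedded submanifolds, diffeomorphic to the negative and positive normal bundles, and they meet transversally in $Z$. Let $\psi_r$ be the solution map of (2) from time $-1$ to time $L_r+1$. Its domain is open. For $R\ge1$ put
$$C=\{(r,x)\in[0,R]\times W^u:\psi_r(x)\in W^s\}.$$

This set parametrizes the connecting solutions with $r\le R$, and it is compact. To see this, note that by (A) and (3) a sequence of such solutions subconverges to a solution with relatively compact image and with $|F|\le\delta$ near both ends. The limit sets of this solution consist of critical points of $F$ with $|F|<\mathfrak S$. They therefore lie in $Z$, and the solution is connecting by the Morse–Bott condition.

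**A retraction.** Let $N$ be an open tubular neighbourhood of $W^s$, and put $U=\{(r,x):\psi_r(x)\in N\}$. Choose a compact disc bundle $D\subset W^u$ containing the projection of $C$, and write $I=[0,R]$. The trajectories give a homotopy between the maps $(r,x)\mapsto x$ and $(r,x)\mapsto\psi_r(x)$ from $U$ to $M$. So in $\mathrm{Sp}_M$ we have maps
$$X\simeq\langle I\times W^u,I\times(W^u\setminus D)\rangle\to\langle I\times W^u,(I\times W^u)\setminus C\rangle\simeq\langle U,U\setminus C\rangle\xrightarrow{\psi}\langle N,N\setminus W^s\rangle.$$

On the slice $r=0$ we have $C_0=Z$, and $\psi_0$ fixes $Z$ and is transverse to $W^s$. So the composite is an equivalence on that slice. Every slice includes into the first pair by a homotopy equivalence, so the composite is also an equivalence on the slice $r=R$. By excision,
$$X\text{ is a retract of }\langle O,O\setminus C_R\rangle\text{ for every open neighbourhood }O\text{ of }C_R\text{ in }W^u.\tag{4}$$

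**A cover.** We may assume that $h$ has finitely many critical points $x_1,\dots,x_n$ with values in $[0,\delta]$. Choose disjoint closed coordinate balls $B_l'$ about the points $x_l$.

There is a smaller open ball $B_l$ about $x_l$ such that every gradient segment of $h$ with both endpoints in $B_l$ stays in $B_l'$. Indeed, $|\nabla h|$ is bounded below on the part of the shell $B_l'\setminus\frac12B_l'$ where $h$ is close to $h(x_l)$. Crossing that part lowers $h$ by a definite amount, which exceeds the oscillation of $h$ on a small enough ball.

By (A) and (3), the restrictions to $[0,L_R]$ of connecting solutions with $r=R$ lie in a compact subset of $h^{-1}[0,\delta]$ that does not depend on $R$. On this set, outside $\bigcup B_l$, we have $|\nabla h|\ge c>0$. Choose $R$ with $c^2L_R>\delta$. By the energy bound, $C_R$ is covered by the open sets
$$O_l=\{x\in W^u\cap\operatorname{dom}\psi_R:\ \gamma_x(s)\in B_l\text{ for some }s\in[0,L_R]\},$$
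where $\gamma_x$ is the solution with $\gamma_x(-1)=x$.

Locally on $O_l$ the time $s$ can be chosen constant. Averaging these choices with a partition of unity gives a continuous function $\tau:O_l\to[0,L_R]$. By the choice of $B_l$, we have $\gamma_x(\tau(x))\in B_l'$. So $O_l\to M$ is null-homotopic. Lemma 2.1(3) and (4) now give $q\le n$. ∎

### Part (b)

Write $h^t=\{h\le t\}$ and $F^t=\{F\le t\}$. Suppose $h$ has fewer than $\ell$ critical points with values in $(-\sigma,\sigma)$. Since $\ell\delta<\sigma$, there are intervals
$$[t_-,t_-+\delta]\subset(-\sigma,0),\qquad [t_+,t_++\delta]\subset(0,\sigma)$$
that contain no critical value of $h$. They contain none of $F$ either.

For $t=t_\pm$ consider the inclusions
$$h^t\subset F^t\subset h^{t+\delta}\subset F^{t+\delta}.$$
By (PS), both composites of two consecutive inclusions are homotopy equivalences. Hence all three inclusions are. Morse–Bott theory now gives
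$$\langle h^{t_+},h^{t_-}\rangle\simeq\langle F^{t_+},F^{t_-}\rangle\simeq X.$$

Filter the left side by regular sublevel sets, passing one critical value at a time. Let $c\in(t,t')$ be the only critical value in $[t,t']$, with finite critical set $K_c$. The second deformation lemma [Ch, Ch. I, §3] says that $h^{t'}$ deformation retracts to $h^c$, and that $h^c\setminus K_c$ deformation retracts to $h^t$. Excision to small disjoint balls $B_x$ gives
$$\langle h^{t'},h^t\rangle\simeq\bigoplus_{x\in K_c}\langle h^c\cap B_x,\ (h^c\cap B_x)\setminus x\rangle\simeq i_!P.$$

The spectrum $P$ is connective and has homology $H_*(h^{t'},h^t)$. This total homology is finitely generated, as one sees by perturbing $h$ to a Morse function near $K_c$. So $P$ is finite. Thus $X$ has a filtration with fewer than $\ell$ finite induced layers, a contradiction. ∎

## 4. Proof of Theorem B and Corollary C

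Cobordisms are compact and may have a side boundary, which is a product. Functions on a cobordism are required to be constant and regular on the bottom and top, where they take their extreme values, and to be height functions along the side. We use the standard sum and composition formulas for Whitehead torsion, and the relative s-cobordism theorem.

**Lemma 4.1.** Let $U$ be a connected $m$-dimensional cobordism with bottom $V$. Let $K\neq\emptyset$ be a compact $\kappa$-manifold, possibly with boundary, where $m\ge2\kappa+5$. Let $g:V\cup_KCK\to U$ be a map from a mapping cone that is the identity on $V$. Then there is a subcobordism $T\subset U$, with bottom $V$ and top $V^+$, such that:

1. $g$ is homotopic rel $V$ to a simple homotopy equivalence with target $T$;
2. $(T,V^+)$ is $(\kappa+2)$-connected;
3. $T$ carries a function with exactly one critical point.

*Proof.* Choose a small ball $B\subset\operatorname{int}U$, and write $CK$ as the union of $K\times[0,1]$ and a smaller cone. By general position, deform $(CK,K)\to(U,V)$ so that the smaller cone maps into $B$, while $K\times[0,1]$ is embedded in $U\setminus\operatorname{int}B$ and runs transversally from $\operatorname{int}V$ to $\partial B$.

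Thicken this embedding to a tube $N\times[0,1]$ of codimension zero, where $N$ is a disc bundle over $K$. Let $T$ be the union of a collar of $V$, the tube and $B$, with corners rounded. Thus $T$ is $V\times[0,1]$ with a ball attached along $N\subset S^{m-1}$.

The maps $V\to V\times[0,1]$, $K\to N$ and $CK\to B$ are simple equivalences. The sum formula gives property 1.

Seen from the top, $T$ is a collar of $V^+$ with a ball attached along $\overline{S^{m-1}\setminus N}\simeq S^{m-1}\setminus K$. This space is $(m-\kappa-3)$-connected by general position, which gives property 2.

For property 3, choose $\varphi:S^{m-1}\to\mathbb R$ with $N=\{\varphi\le-1\}$ and with no critical value in $[-1,1]$. The function
$$f(x)=e^{1-1/|x|}\varphi(x/|x|),\qquad f(0)=0,$$
is smooth on $\mathbb R^m$. A critical point $x\neq0$ would require both $\varphi=0$ and $d\varphi=0$, so $0$ is the only critical point.

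The set $\{|x|\le1,\ |f|\le1\}$ is a star-shaped ball with corners. Radial projection identifies its face $f=-1$ with $N$, and its face $f=1$ with $\{\varphi\ge1\}$. Its face $|x|=1$ is $\partial N\times[-1,1]$, and there $f$ is the height. Glue $(V\setminus\operatorname{int}N)\times[-1,1]$ to this last face and extend $f$ by the height. The result is a collar of $V$ with a ball attached along $N$, which is $T$. ∎

We prove both parts of Theorem B together. Let $n=q$ in case (a) and $n=\ell$ in case (b).

**Step 1: a finite tower.** There are finite spectra $P_1,\dots,P_n$ and cofibre sequences in $\mathrm{Sp}_M$
$$i_!P_j\to Y_{j-1}\to Y_j,\qquad Y_0=X=X(F,Z),\tag{5}$$
such that $Y_0\to Y_n$ is null in case (a), and $Y_n=0$ in case (b).

In case (b), take $Y_j=X/X_j$ for a filtration of length $\ell$.

In case (a), the map $X\to X\wedge J^{\wedge n}$ is null. Write $i^*Y_0$ as a filtered colimit of finite spectra $P$. By (1), $Y_0\wedge J$ is the filtered colimit of the cofibres $Y_P$ of $i_!P\to Y_0$. The object $X$ is compact, so $X\to Y_P\wedge J^{\wedge(n-1)}$ is null for some $P$. Put $Y_1=Y_P$ and repeat with $Y_1$.

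Fix $c\ge0$ such that every $P_j$ has cells only in dimensions between $-c$ and $c$. This number does not depend on $a$, $b$ or $\varepsilon$.

**Step 2: a compact cobordism.** Let $8\varepsilon<\mathfrak S$. The formula
$$s(x)=\big(x,\ \sqrt{\max(F(x),0)}\,e_1,\ \sqrt{\max(-F(x),0)}\,e_1\big)$$
defines a continuous map $s:M\to\tilde F^{-1}(0)$ that is the identity on $Z$.

Let $D$ be the unstable disc bundle of $Z$ for $\tilde F$, down to level $-\varepsilon$. Choose a large compact codimension-zero submanifold $V\subset\tilde F^{-1}(-\varepsilon)$ with $\partial D$ in its interior. Let $W$ consist of the points of $\{|\tilde F|\le\varepsilon\}$ whose downward gradient line hits $V$ or converges to $Z$. For $V$ large, $W$ contains $s(M)$, and we keep only the component containing $s(M)$.

Then $W$ is a cobordism from $V$ to a top $V'$. It deformation retracts to $V\cup D$, and also to the union of $V'$ with the stable disc bundle. So $(W,V)$ and $(W,V')$ are 2-connected for $a,b\ge3$, and in $\mathrm{Sp}_W$ we have
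$$\langle W,V\rangle\simeq\langle D,\partial D\rangle\simeq\Sigma^as_!X.$$
Put $Y_j'=\Sigma^as_!Y_j$. By (5), the fibres of $Y_j'$ have no homotopy below degree $a-c$.

**Step 3: realizing the tower by spaces.** For large $a$ we have $\Sigma^{a-1}P_j=\Sigma^\infty K_j$, where $K_j$ is a finite pointed complex with cells in dimensions between $a-1-c$ and $a-1+c$. We construct spaces
$$V=A_0\subset\dots\subset A_n\to W,\qquad A_j=A_{j-1}\cup CK_j,$$
such that each $A_j\to W$ is 2-connected and the tower of cofibres $\langle W,A_j\rangle$ is the tower $Y_j'$.

Suppose $A_{j-1}$ is given, and let $\Phi$ be the homotopy fibre of $A_{j-1}\to W$. It is simply connected, and $\Sigma\Sigma^\infty\Phi\simeq i^*Y_{j-1}'$. By the Hurewicz theorem it is $(a-c-2)$-connected.

The map $i_!\Sigma^aP_j\to Y_{j-1}'$ is adjoint to a stable map $K_j\to\Phi$. By the Freudenthal theorem, this comes from a map of spaces once $a\ge3c+3$. A map $K_j\to\Phi$ is a map $K_j\to A_{j-1}$ together with a null-homotopy in $W$, so it defines $A_j\to W$. The cofibre sequence of the triple gives $\langle W,A_j\rangle\simeq Y_j'$. The new cells have dimension at least $3$, so $A_j\to W$ is 2-connected.

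In case (b) the last homotopy fibre is simply connected and acyclic, so $A_n\to W$ is a homotopy equivalence. We make it simple, using $n\ge2$. Wedge $r$ copies of $S^2$ onto $K_1$ and attach them by the constant map. This wedges $r$ three-spheres onto $A_1,\dots,A_{n-1}$. Wedge $r$ copies of $S^3$ onto $K_n$ and attach them to these spheres by a matrix in $GL_r(\mathbb Z[\pi_1W])$. The new $A_n$ deformation retracts to the old one with any prescribed torsion. Choose the matrix so that the composite to $W$ is simple.

In both cases, replace each $K_j$ by a regular neighbourhood of a triangulated model in $\mathbb R^\kappa$, where $\kappa=2(a+c)+1$. This preserves simple homotopy types. Since $\kappa$ does not depend on $b$, we can take $b$ so large that
$$\dim W\ge\max(2\kappa+5,\ 2\dim D+3).$$

**Step 4: realizing the spaces by cobordisms.** We construct subcobordisms $T_0\subset\dots\subset T_n\subset W$ with bottom $V$, starting from a collar $T_0$. Write $V_j$ for the top of $T_j$ and $U_j=\overline{W\setminus T_j}$. We require that:

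* $A_j\to W$ is homotopic rel $V$ to a simple equivalence $A_j\to T_j$;
* $(T_j,V_j)$, and hence $(W,U_j)$, is $(\kappa+2)$-connected;
* $T_j$ carries a function with $j$ critical points.

Given $T_j$, extend the homotopy over $A_n$. By the connectivity condition, $(CK_{j+1},K_{j+1})\to(W,T_j)$ deforms into $(U_j,V_j)$. Apply Lemma 4.1 in $U_j$ and add the resulting cobordism to $T_j$. The three properties persist, the first by the sum formula.

**Step 5: conclusion in case (b).** The inclusion $T_n\subset W$ is a simple homotopy equivalence. The inclusions of $V_n$, $V'$ and $U_n$ in $W$ induce isomorphisms on $\pi_1$. Excision in the universal cover shows that $V_n\subset U_n$ is a simple equivalence. By duality, $U_n$ is an h-cobordism.

The s-cobordism theorem makes $U_n$ a product, compatibly with its side. So $W$ carries a function to $[-\varepsilon,\varepsilon]$ with $n$ critical points. By uniqueness of collars we may take it equal to $\tilde F$ near $\partial W$. Extend it by $\tilde F$ to get $h$. Then $|h-\tilde F|\le2\varepsilon$, and Remark 3.1 gives (A) and (PS). This proves (b).

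**Step 6: conclusion in case (a).** The map $\langle D,\partial D\rangle\to\langle W,T_n\rangle$ is $Y_0'\to Y_n'$, so it is null. Hence $\langle D\rangle\to\langle W\rangle$ lifts to $\langle T_n\rangle$ relative to $\langle\partial D\rangle$.

Let $\Phi$ be the homotopy fibre of $T_n\to W$. By adjunction, the lift of $\partial D$ to $T_n$ extends over $D$ once $\Phi$ is replaced fibrewise by the homotopy fibre over $1$ of $Q(\Phi_+)\to QS^0$, where $Q=\Omega^\infty\Sigma^\infty$. By the Freudenthal theorem, the map from $\Phi$ to this space is $(2a-2c-3)$-connected. Since $\dim D\le a+\dim M$, for large $a$ the inclusion $D\to W$ is homotopic rel $\partial D$ to a map into $T_n$.

In our dimension range this homotopy can be replaced by an isotopy of embeddings. By isotopy extension we may therefore assume that $T_n$ is a neighbourhood of $V\cup D$ in $W$.

Extend the function on $T_n$ to a smooth function $g$ on $M\times\mathbb R^{a+b}$. After adjusting heights in a collar of the side, we may arrange that $g=\tilde F$ outside $W$ and near $\partial W$, and that
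$$g(W)=[-\varepsilon,\varepsilon],\qquad T_n=W\cap\{g\le\varepsilon/2\}.$$

The compact set $\{\tilde F\le0,\ g\ge\varepsilon/2\}$ lies in $\operatorname{int}W$ and misses $D$. So the upward gradient flow of $\tilde F$, cut off near $\partial W$, carries it above level $0$. Transporting $g$ by this flow, we may assume that $\tilde F>0$ on $\{g\ge\varepsilon/2\}$. By compactness there is a small $\mu>0$ with
$$\tilde F\ge\mu\quad\text{on }W\cap\{g\ge\varepsilon/2-\mu\}.$$

Choose an increasing diffeomorphism $\phi$ of $\mathbb R$ with $\phi(t)\le t$ for all $t$, with $\phi(t)=t$ for $|t|\ge2\varepsilon$, and with
$$\phi(\varepsilon/2-\mu)\le-\varepsilon,\qquad\phi(\varepsilon/2)=0,\qquad\phi(\varepsilon)\le\mu.$$
Then $0\le\tilde F-\phi\circ g\le4\varepsilon$, and the value $0$ is attained. Put $\delta=\sup(\tilde F-\phi\circ g)$ and $h=\phi\circ g+\delta$. Then $h-\tilde F$ has infimum $0$ and oscillation $\delta$, and Remark 3.1 applies.

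A critical point with $|h|\le\delta$ satisfies $-8\varepsilon\le g\le\varepsilon/2$. Since $8\varepsilon<\mathfrak S$, it is one of the $n$ critical points constructed in $T_n$. By Theorem A(a) there are at least $n$ such points. This proves (a). ∎

**Proof of Corollary C.** Theorem A(b), with $F$ a fibrewise quadratic form and $\sigma=\mathfrak S=\infty$, gives $\widetilde{\operatorname{Crit}}(Z)\ge\ell(Z)$. Theorem B(b), with $M=Z$ and $F=0$, gives the reverse inequality. The bound by $\operatorname{cat}(Z)+1$ is Lemma 2.1(3). Finally, a Hamiltonian deformation of the zero section has a generating function quadratic at infinity, whose critical points correspond bijectively to the intersection points [LS, Si]. ∎

## 5. Proof of Theorem D

A bound on the level gives only a stable section of a fibration. The next lemma shows that a bound on the length gives a module structure, which carries multiplicative information.

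**Lemma 5.1.** Let $L$ be a vector bundle of positive rank over $Z$. Let $p_r:S_r\to Z$ be the unit sphere bundle of $rL=L^{\oplus r}$. If $\ell(Z)\le n$, then $\mathbb S_Z\simeq p_{n!}X'$ for some $X'\in\mathrm{Sp}_{S_n}$. Consequently, for a commutative ring spectrum $R$, the action of $R^*(Z)$ on itself extends to an action of $R^*(S_n)$.

*Proof.* Let $X_r$ be a filtration of $\mathbb S_Z$ with layers $i_!P_r$. We show by induction that $X_r\simeq p_{r!}X_r'$, starting from $X_0'=0$.

Let $\iota$ be the inclusion of the fibre of $p_r$, and let $u:S_r\subset S_{r+1}$. By base change, the counit $i_!i^*X_r\to X_r$ is $p_{r!}$ applied to the counit $\iota_!\iota^*X_r'\to X_r'$. The map $u\iota$ is homotopic to a constant point $i'$ *within the fibre* of $p_{r+1}$. So applying $u_!$ gives a map $i'_!i^*X_r\to u_!X_r'$ whose image under $p_{r+1!}$ is the counit of $X_r$.

By adjunction, the attaching map $i_!\Sigma^{-1}P_{r+1}\to X_r$ is $i_!$ of a map of spectra, followed by that counit. It therefore lifts to a map $i'_!\Sigma^{-1}P_{r+1}\to u_!X_r'$. Let $X_{r+1}'$ be the cofibre of this lift.

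For the last assertion, $R^*(X')$ is an $R^*(S_n)$-module. By the projection formula, $R^*(X')\cong R^*(p_{n!}X')\cong R^*(Z)$ as $R^*(Z)$-modules. ∎

We take $R=ko$, connective real K-theory. Recall that $\pi_1ko=\mathbb Z/2$ is generated by the Hopf map $\eta$, and that spin bundles are $ko$-oriented. Fix $j\ge1$ and put
$$k=2j+1,\qquad m=4k-1,\qquad d=12k-4.$$

**Lemma 5.2.** There are a closed $(2m+1)$-manifold $K$ and a map $K\to\Omega^2S^{m+2}$ whose class $y\in ko^m(K)$ satisfies $y^2\ne0$.

*Proof.* Let $\tilde K=S^1\times S^m\times S^m$, and let $\pi:\tilde K\to K$ be the quotient by $(z,x_1,x_2)\mapsto(-z,x_2,x_1)$. The coordinate $z$ embeds $\tilde K$ in $K\times\mathbb R^2$. The Pontryagin–Thom collapse, followed by the projection to $x_1$, gives a map
$$K_+\wedge S^2\to\tilde K_+\wedge S^2\to S^{m+2}.$$
Its class is the transfer $y=\pi_!(s_1)$, where $s_1,s_2\in ko^m(\tilde K)$ come from the two spheres. Since $\pi^*y=s_1+s_2$ and $s_1^2=0$, we have
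$$y^2=\pi_!(s_1\,\pi^*y)=\pi_!(s_1s_2).$$

By naturality of the transfer for pairs, $y^2$ is pulled back from the quotient
$$S^1_+\wedge_{C_2}(S^m\wedge S^m)=\Sigma^m\big(\mathbb{RP}^{m+1}/\mathbb{RP}^{m-1}\big).$$
There it is represented by the $m$-fold suspension of the transfer $\tau:\mathbb{RP}^{m+1}/\mathbb{RP}^{m-1}\to S^m$.

Up to sign, $\tau$ is the connecting map of the cofibration
$$S^{m-1}\to\mathbb{RP}^{m+1}/\mathbb{RP}^{m-2}\to\mathbb{RP}^{m+1}/\mathbb{RP}^{m-1}.$$
This standard identification follows by taking homotopy orbits of $C_{2+}\wedge S^{(m-1)\lambda}\to S^{(m-1)\lambda}\to S^{m\lambda}$, where $\lambda$ is the sign representation, and restricting to skeleta.

The map $\tau$ has degree $1+(-1)^m=0$ on the bottom cell. It is stably essential, because
$$Sq^2x^{m-1}=\tbinom{4k-2}{2}x^{m+1}\ne0$$
in the mod 2 cohomology of projective space. So $\tau$ is the collapse to the top cell followed by $\eta$.

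Thus, in the Atiyah–Hirzebruch spectral sequence, $y^2$ is represented by the nonzero element of $H^{2m+1}(K;\pi_1ko)$. Only a differential from $H^{2m-1}(K;\mathbb Z)$ could hit this element. That group vanishes, since $K$ has cells only in dimensions $0,1,m,m+1,2m,2m+1$. ∎

### The manifold

Let $L$ be the tautological quaternionic line bundle over $B=\mathbb{HP}^\infty$. It is spin. Let $v\in H^4$ and $e\in ko^4$ be its Euler classes. Its sphere bundle $P=S(kL)$ is homotopy equivalent to $\mathbb{HP}^{k-1}$.

The zero vector gives a based map $S^0\to S^{kL_b}$ for each $b\in B$. Let $\mathcal T\to B$ be the bundle whose fibre $\Phi$ over $b$ is the space of based null-homotopies of the suspension
$$S^1\to S^{kL_b}\wedge S^1.$$
A unit vector $u$ gives a null-homotopy $t_u$ along its ray. This defines a map $P\to\mathcal T$ over $B$. Comparison with a fixed $t_{u_0}$ identifies $\Phi$ with $\Omega^2S^{m+2}$. The fibre map $S^m\to\Phi$ is then the double suspension, up to sign.

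By the known homology of $\Omega^2S^{4k+1}$ [CLM, Part III], the only nonzero group $H_i(\Phi,S^m;\mathbb Z)$ with $i\le d$ is $\mathbb Z/2$, in degree $8k-2$. Indeed, the mod 2 homology of $\Phi$ is polynomial on classes of degrees $4k-1,\ 8k-1,\ 16k-1,\dots$, and the Bockstein of the second is the square of the first. At an odd prime $p$, the first class above degree $m$ has degree $4kp-2$.

The space $\mathcal T$ is simply connected and of finite type. Choose a finite $d$-dimensional polyhedron $Z_0$ with a $d$-connected map $Z_0\to\mathcal T$.

In total degrees at most $d$, the cohomology Serre spectral sequence of $(\mathcal T,P)$ over $B$ has only the row $8k-1$ with integer coefficients. With $\mathbb F_2$ coefficients it has only the rows $8k-2$ and $8k-1$. There are no differentials in this range, since $H^*(B)$ is polynomial on $v$. As $P\simeq\mathbb{HP}^{k-1}$ has dimension $4k-4$, we obtain:

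* **(H1)** $H^i(Z_0;G)=0$ for $4k-4<i<8k-2$ and every coefficient group $G$.
* **(H2)** $H^{8k-2}(Z_0;\mathbb Z)=H^{12k-7}(Z_0;\mathbb Z)=0$.
* **(H3)** Multiplication by $v^{2j}$ is injective from $H^{8k-1}(Z_0;\mathbb F_2)$ to $H^{12k-5}(Z_0;\mathbb F_2)$.

Let $Z$ be the double of a smooth regular neighbourhood of $Z_0$ in $\mathbb R^{2d+1}$. It is a closed manifold of dimension $24k-7$. It contains $Z_0$ as a retract, and the retraction is $d$-connected by general position. So $Z\to Z_0\to\mathcal T\to B$ is $(4k-1)$-connected, and $Z$ is 3-connected. Pull $L$ back to $Z$, and let $S_r\to Z$ be the sphere bundle of $rL$.

### The level is at most $k+6$

By the definition of $\mathcal T$, the second map in the cofibre sequence $\langle S_k\rangle\to\mathbb S_Z\to\mathbb S^{kL}$ is null. So $\mathbb S_Z$ is a retract of $\langle S_k\rangle$. By Lemma 2.1(3), it suffices to cover $S_k$ by $k+6$ open sets that are null-homotopic in $S_k$.

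The map $\rho:S_k\to P\simeq\mathbb{HP}^{k-1}$ is a homotopy pullback of $Z\to B$, so it is $(4k-1)$-connected. It therefore has a homotopy section $\zeta$, and the homotopy fibre of $\zeta$ is $(4k-3)$-connected.

The sevenfold join of this fibre is $(28k-9)$-connected, and $\dim S_k=28k-8$. So the sevenfold fibrewise join of $\zeta$ has a section. Equivalently, $S_k$ is covered by seven open sets whose inclusions factor through $\zeta$ up to homotopy. On each of them the inclusion is then homotopic to $\zeta\rho$.

The preimages under $\rho$ of the $k$ affine charts of $\mathbb{HP}^{k-1}$ form a second cover. The intersection of a member of the first cover with a member of the second is null-homotopic in $S_k$.

Now use the refinement from the proof of the product inequality for category [Ja, §2]. From open covers with $r$ and $r'$ members, it produces a cover with $r+r'-1$ members, each a disjoint union of open subsets of such intersections. This gives $k+6$ null-homotopic open sets. Hence
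$$\operatorname{Qcat}(Z)+1=q(Z)\le k+6=2j+7.$$

### The length exceeds $n=k+j$

**A class on $S_k$.** A point of $S_k$ determines two null-homotopies: the one given by $Z\to\mathcal T$, and $t_u$. Together they give a based map $S^2\to S^{kL_b}\wedge S^1$. Composing with the Thom class defines $\theta\in ko^m(S_k)$.

By the Leray–Hirsch theorem, $1$ and $\theta$ form a basis of $ko^*(S_k)$ over $ko^*(Z)$. Write
$$\theta^2=o+o_1\theta,\qquad o\in ko^{8k-2}(Z).$$

We claim that
$$e^{2j}o\ne0\quad\text{on }Z_0.\tag{6}$$
The map $K\to\Phi\to\mathcal T$ from Lemma 5.2 lifts to $Z_0$ up to homotopy, because $\dim K=8k-1\le d$. Over $K$ the sphere bundle is $K\times S^m$. Comparing both null-homotopies with $t_{u_0}$ gives $\theta=\pm y\pm s$, where $s$ is the reduced generator of $S^m$. Both classes have odd degree and $s^2=0$. Hence $\theta^2=y^2$ over $K$, and $o|_K=y^2\neq0$.

Now use the multiplicative Atiyah–Hirzebruch spectral sequence of $Z_0$. By (H2), $o$ has skeletal filtration at least $8k-1$. Its filtration is exactly $8k-1$, since it is nonzero on $K$. So it is represented by a nonzero class $\bar o\in H^{8k-1}(Z_0;\pi_1ko)$.

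Then $e^{2j}o$ is represented by $v^{2j}\bar o\in H^{12k-5}(Z_0;\pi_1ko)$, which is nonzero by (H3). The only differential that could hit it starts in $H^{12k-7}(Z_0;\mathbb Z)$, which vanishes by (H2). This proves (6).

**A class on $S_n$.** Since $e^k=0$ on $Z$, the Gysin sequences of $S_k$ and $S_n$ are short exact. Let $\partial_k$ and $\partial_n$ be their Gysin maps to $ko^*(Z)$. Then $\partial_k\theta$ is a unit, and naturality of Thom classes gives
$$\partial_k(\xi|_{S_k})=e^j\partial_n\xi\qquad\text{for }\xi\in ko^*(S_n).$$

Choose $\theta'\in ko^{4n-1}(S_n)$ with $\partial_n\theta'=\partial_k\theta$. After adding a class from $Z$, we have $\theta'|_{S_k}=e^j\theta$. The classes $1$ and $\theta'$ form a basis of $ko^*(S_n)$. Restricting $\theta'^2$ to $S_k$ and comparing the coefficients of $1$ shows that
$$\theta'^2=e^{2j}o+o_1'\theta'\qquad\text{for some }o_1'\in ko^{4n-1}(Z).\tag{7}$$

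**The contradiction.** Suppose $\ell(Z)\le n$. By Lemma 5.1, $ko^*(S_n)$ acts on $ko^*(Z)$. Put $w=\theta'\cdot1\in ko^{4n-1}(Z)$. Graded commutativity gives $\theta'\cdot w=-w^2$. Applying (7) to $1$, we get
$$-w^2=e^{2j}o+o_1'w.$$

Restrict this equation to $Z_0$. Since $ko$ is connective, $w$ and $o_1'$ have filtration at least $4n-1>4k-4$. By (H1) they have filtration at least $8k-2$. So $w^2$ and $o_1'w$ have filtration at least $16k-4>\dim Z_0$, and both vanish. This contradicts (6).

Hence $\ell(Z)\ge n+1=3j+2$. ∎
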